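\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hX}{\widehat X}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Rat}{\operatorname{Rat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Spaces of tight contact structures]{Spaces of tight contact structures on Seifert manifolds over $T^2$ with one singular fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(e_0,r)$ be a Seifert manifold over the torus with one singular fibre. We determine the weak homotopy type of every component of its space of tight contact structures when $e_0=0$ or $e_0\geq 3$, and of all but finitely many components for each other value of $e_0$.
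\end{abstract}
\subjclass{57K33, 57R17}
\keywords{Contact structure, tight, Seifert $3$--manifold, convex surface, contactomorphism, rational function}
\maketitle

\section{Introduction}

In this article a \emph{contact structure} on an oriented $3$--manifold is a cooriented plane field $\ker\alpha$ with $\alpha\wedge d\alpha>0$. It is \emph{tight} when no embedded disc is tangent to it along the whole of its boundary. By Gray's theorem, the isotopy classes of contact structures on a closed manifold are the path components of the space of all contact structures. An isotopy classification therefore computes $\pi_0$ of that space. The higher homotopy groups measure the difference between contactomorphisms and diffeomorphisms.

Giroux \cite{G2,G3} and Honda \cite{H1,H2} classified the tight contact structures on solid tori, thickened tori, lens spaces, torus bundles and circle bundles. Ghiggini \cite{Gh} did the same for the Seifert manifolds $M(e_0,r)$ over $T^2$ with one singular fibre. Later Massot \cite{Ma} treated negative maximal twisting numbers over all bases of positive genus, and Cavallo and Matkovi\v c \cite{CM} treated them over the sphere.

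Less is known beyond $\pi_0$. Eliashberg and Mishachev \cite{EM} proved that the tight contact structures on a ball, fixed near the boundary, form a contractible space. Fern\'andez, Mart\'\i nez-Aguinaga and Presas \cite{FMP} combined this with families of convex discs to study other manifolds, as well as Legendrian unknots stabilised with a single sign. Essential loops of contact structures on torus bundles were found in \cite{GG,B}. Fundamental groups, or the related contact mapping class groups, were computed for $T^3$ in \cite{GK}, for Legendrian circle bundles in \cite{GM}, and for standard lens spaces in \cite{Min}. These three computations concern universally tight structures.

Our aim is to replace the set of isotopy classes in Ghiggini's theorem by the space itself, with no assumption of universal tightness. His theorem separates a contact structure into a background and a tight solid torus around the singular fibre. We show that the corresponding component is a fibre product over $S^2$. One factor is a circle or a torus and comes from the background. The other is a space of tuples of coprime polynomials, whose degrees count the positive and the negative basic slices of the solid torus. The components need not be aspherical: every group $\pi_i(S^2)$ with $i\geq4$ occurs among their homotopy groups.

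The result is complete for $e_0=0$ and for $e_0\geq3$, where it includes the exceptional structures. For the other manifolds finitely many components remain undetermined: those with negative maximal twisting number when $e_0<0$, and the exceptional ones when $e_0=1,2$.

The main difficulty is that, in a family with many parameters, many bypasses can be attached at the same moment. We show that they then form either a universally tight layer or a single continued fraction block. The reader is assumed to know convex surfaces and bypasses as developed in \cite{G1,H1}.

\section{Statement of results}

We keep the notation of \cite{Gh}. For $e_0\in\Z$ and $r\in(0,1)\cap\Q$, the manifold $M=M(e_0,r)$ results from $(-\frac1r)$--surgery on a fibre of the circle bundle over $T^2$ with Euler class $e_0$. The complement of a tubular neighbourhood $V$ of the singular fibre is $\Sigma\times S^1$, where $\Sigma$ is a punctured torus. On $\partial V$ the fibres have slope $\infty$, the meridian has slope $-r$, and $\partial\Sigma$ has slope $e_0$. Slopes of dividing curves decrease as one moves away from the singular fibre. A convex torus is \emph{minimal} if it has two dividing curves.

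Let $\xi$ be tight, with maximal twisting number $t\leq0$, and let $\cT(\xi)$ be its component in the space of contact structures with the $C^\infty$ topology. By \cite[Theorem 2.3 and Section 4]{Gh}, one can choose $V$ with minimal boundary of slope $\frac1t$. We put $\eta=\xi|_V$. If $t<0$, then either $e_0=0$, or $e_0<0$ and $t=-1$. If $t=0$, then $\xi$ is $S^1$--invariant outside $V$, up to isotopy, and its dividing set on $\Sigma$ closes up to a multicurve $\Gamma\subset T^2$. For \emph{generic} structures $\Gamma$ consists of essential curves. For \emph{exceptional} ones it is a single contractible circle, and the boundary parallel arc on $\Sigma$ attaches to $V$ a basic slice with slopes $\infty$ and $e_0$. We denote the sign of this slice by $\epsilon$.

Now let $\eta$ be any tight contact structure on a solid torus $V$ with minimal boundary. Let $v_0,\dots,v_n$ be the slopes of its shortest decomposition into basic slices, numbered from the inside, so that $v_0$ bounds a standard neighbourhood of a Legendrian core. The slices form continued fraction blocks, numbered $1,\dots,k$. The isotopy class of $\eta$ is given by the numbers $p_j$ and $q_j$ of positive and negative slices in the $j$--th block \cite{H1}. Put $P_j=p_1+\dots+p_j$, $Q_j=q_1+\dots+q_j$, $P=P_k$ and $Q=Q_k$. To $a=(a_0,\dots,a_P)$ and $b=(b_0,\dots,b_Q)$ we associate the complex polynomials
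\[
f_j(\zeta)=\sum_{i=0}^{p_j}a_{P_{j-1}+i}\,\zeta^i,\qquad
g_j(\zeta)=\sum_{i=0}^{q_j}b_{Q_{j-1}+i}\,\zeta^i .
\]

\begin{dfn}
Let $R(\eta)$ be the set of $(a,b)$ such that, for every $j$, the polynomials $f_j$ and $g_j$, regarded as forms of degrees $p_j$ and $q_j$, have no common zero in $\C P^1$. We set
\[
X(\eta)=R(\eta)\cap\{a_P=b_Q=1\},\qquad
\overline X(\eta)=\bigl(R(\eta)\cap\{|a_P|^2+|b_Q|^2=1\}\bigr)/S^1,
\]
where $\lambda\cdot(a,b)=(\lambda a,\lambda^{-1}b)$. The map $\ev\colon\overline X(\eta)\to S^2\subset\C\times\R$ is
\[
\ev(a,b)=(2a_Pb_Q,\ |b_Q|^2-|a_P|^2).
\]
We call $(0,1)$ the positive pole and $(0,-1)$ the negative pole.
\end{dfn}

\begin{theorem}\label{main}
Let $\xi$ be a tight contact structure on $M(e_0,r)$. In each of the following cases $\cT(\xi)$ is weakly homotopy equivalent to
\[
B\times_{S^2}\overline X(\eta)=\{(\beta,x)\in B\times\overline X(\eta)\mid\gamma(\beta)=\ev(x)\}
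\]
for the indicated map $\gamma\colon B\to S^2$.
\begin{enumerate}
\item If $t<0$ and $e_0=0$, then $B$ is the equator. Thus $\cT(\xi)\simeq S^1\times X(\eta)$.
\item If $t=0$ and $\xi$ is generic, then $B$ is a great circle through the poles.
\item If $\xi$ is exceptional and $e_0\geq3$, then $B=T^2$. The map $\gamma$ collapses the complement of an open disc to the pole of sign $-\epsilon$, and sends the disc homeomorphically onto the rest of $S^2$.
\end{enumerate}
\end{theorem}

The proof uses the following description of the local factor, which we establish in Section \ref{solid}.

\begin{theorem}\label{torus}
The space of contact structures on $V$ which agree with $\eta$ near $\partial V$ and are isotopic to $\eta$ is weakly homotopy equivalent to $X(\eta)$.
\end{theorem}

Let $\Rat_m$ be the space of pairs of coprime monic polynomials of degree $m$. We recall from Segal \cite{Se} that $\pi_1(\Rat_m)=\Z$ for $m\geq1$, and that $\pi_i(\Rat_m)\cong\pi_{i+2}(S^2)$ for $0<i<m$.

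\begin{cor}
Let $\xi$ be a tight contact structure with $t<0$ on $M(0,\frac1d)$, where $d\in\Z$. Let $m$ be the smaller of the numbers of positive and negative basic slices of $\eta$. Then $\cT(\xi)\simeq S^1\times\Rat_m$. In particular $\pi_i(\cT(\xi))\cong\pi_{i+2}(S^2)$ for $2\leq i<m$. If $m\geq1$, infinitely many contact isotopy classes of contactomorphisms of $\xi$ are smoothly trivial.
\end{cor}

\begin{proof}
The $d+t-1$ slices form one block, and Euclidean division identifies $X(\eta)$ with the product of $\Rat_m$ and an affine space. The identity component of the diffeomorphism group of $M$ is equivalent to $S^1$ \cite{Ha}, and it fibres over $\cT(\xi)$. For $m\geq1$ the smoothly trivial classes therefore form the quotient of $\Z^2$ by a cyclic subgroup.
\end{proof}

\section{Families of convex surfaces}

\subsection{Cutting in families}
From now on \emph{equivalence} and \emph{contractible} are meant in the weak sense, and dividing sets include the signs of their regions. For a manifold $N$ with convex boundary, $\cC(N)$ is the space of tight contact structures with a fixed germ along $\partial N$. In the larger space $\hC(N)$ only the isotopy class of the dividing set of $\partial N$ is fixed. The dividing sets on a torus with given slope and number of curves form a space equivalent to a circle. We call its points \emph{phases}.

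A \emph{slab} is a tight, minimally twisting $T^2\times I$ with convex boundary. It is \emph{rotative} if its boundary slopes differ. Universally tight slabs and solid tori will be called \emph{pure}. A continued fraction block with slices of both signs will be called \emph{mixed}. We use the following parts of the classification in \cite{G2,G3,H1,H2}.
\begin{itemize}
\item[(H1)] A rotative slab or a tight solid torus consists of one with minimal boundary and of nonrotative layers, which embed in invariant neighbourhoods of that boundary. It is pure if and only if its basic slices have a common sign. Pure slabs with minimal boundary are perturbations of $T^2$--invariant structures.
\item[(H2)] If two rotative pure slabs of opposite signs are adjacent inside a slab, their common slope is a vertex of its shortest decomposition.
\item[(H3)] Tight structures on a solid torus with longitudinal dividing curves are $S^1$--invariant up to isotopy. They are classified by the dividing set of any convex meridian disc whose boundary meets each dividing curve once.
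\item[(H4)] An $S^1$--invariant structure is universally tight if its multicurve has no contractible closed component. It is overtwisted if the multicurve has such a component and is disconnected.
\end{itemize}
We also use three facts about families.
\begin{itemize}
\item[(E)] For a ball, $\cC(B^3)$ is contractible when it is nonempty \cite{EM}.
\item[(F)] The structures for which a given system of disjoint surfaces is convex form an open set. Up to equivalence, this set fibres over the space of dividing sets. The fibre is the space of structures on the complementary pieces, for any adapted characteristic foliation. The isotopies involved take place in arbitrarily thin invariant neighbourhoods. This is the parametric form of Giroux's flexibility theorem \cite{G1,GM}.
\item[(G)] A map which respects two covers with the same index set, and is an equivalence on all finite intersections, is an equivalence \cite{May}. The covers may consist of open sets or of subcomplexes. Moreover, suppose that open sets are indexed monotonically by a poset, and that the indices of the sets containing any given point form a contractible poset. Then their homotopy colimit is equivalent to the whole space \cite[Theorem A.3.1]{Lu}.
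\end{itemize}

A \emph{band} is an embedded $S\times(0,1)$, and its \emph{levels} are the surfaces $S\times\{\rho\}$. A \emph{basic set} is a component of the set of structures for which finitely many given levels are convex. An intersection of two basic sets is a disjoint union of basic sets. Suppose that a subspace is defined by the existence of closed levels with certain properties. Then shortening or lengthening the band does not change its weak homotopy type, as one sees by pulling back along an isotopy which takes levels to levels. We refer to this as \emph{rescaling}.

\begin{lemma}\label{colour}
Let $\xi_k$ be a family parametrised by a compact polyhedron $K$ of dimension $d$, and let $K'\subset K$ be closed. Suppose we have $d+1$ disjoint bands, depending continuously on $k$. Suppose that, for $k\in K'$, each of them contains a convex surface isotopic to a level, with a dividing set of a prescribed kind. Then we can arrange that every $\xi_k$ with $k\in K'$ has a convex level of this kind, using isotopies which are supported in the bands and are trivial outside a given neighbourhood of $K'$.
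\end{lemma}

\begin{proof}
Surfaces which work for $k$ work in a neighbourhood of $k$. Refine the resulting cover of $K'$ to a union of $d+1$ families, each made of open sets with disjoint closures. Over the sets of the $i$--th family, move the chosen surface onto a level of the $i$--th band, and cut the isotopy off just outside these sets.
\end{proof}

If we ask only for convexity, the isotopies can be $C^\infty$--small. By Baire's theorem, a compact family can then be perturbed so that each member has a dense set of convex levels. We can also assume that all levels have isolated singularities, since the contrary has infinite codimension. Such structures will be called \emph{regular}. An open set is thus equivalent to any open subset containing its regular members, and we use this without mention when applying (G).

\subsection{Universally tight pieces}

\begin{lemma}\label{puresolid}
For a solid torus $V$, the pure components of $\cC(V)$ are contractible.
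\end{lemma}

\begin{proof}
Take a band of meridian discs bounded by Legendrian ruling curves. In a suitable cyclic covering the dividing curves of $\partial V$ are longitudinal. By (H3), the dividing set of a convex level therefore depends only on the component. By (E) and (F), the structures of the component for which finitely many given levels are convex form a nonempty contractible set. Now apply (G).
\end{proof}

Let $N=S\times S^1$, where $S$ is a compact surface with boundary and the fibres have infinite slope. Consider a component of $\partial N$ with finite slope $u$. An \emph{end} is a contact structure on a collar of it which is invariant under the translations of slope $u$, and whose multicurve for this action consists of arcs based on $\partial N$. We require it to contain no torus of infinite slope and to be $T^2$--invariant near its inner boundary.

Fix an end at each boundary component of finite slope, and an $S^1$--invariant collar at the others. A nonempty multicurve $\Gamma$ in the rest of $S$ defines an $S^1$--invariant extension $\xi_\Gamma$, up to a contractible choice \cite{G1,G3}. By (H1), every rotative pure slab has this form if the fibres are chosen parallel to the dividing curves of one boundary component.

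\begin{prop}\label{invariant}
If all of $\partial N$ has infinite slope, $\Gamma\mapsto\xi_\Gamma$ is an equivalence from the space of multicurves without contractible closed components to $\cC(N)$. If $S$ is an annulus and $N$ has one end, it is an equivalence from the space of multicurves without closed components to a union of components of $\cC(N)$. In particular, the pure components of $\cC(T^2\times I)$ are contractible.
\end{prop}

\begin{proof}
Choose bands of arcs which cut $S$ into discs. Near an endpoint on a boundary component of infinite slope, let the arcs cross a strand of the fixed part of the multicurve. The vertical annuli over the arcs then have a hyperbolic closed leaf there, which serves as Legendrian boundary. When such an annulus is convex, its dividing set consists of vertical closed curves and, if there is an end, of arcs based on it.

We claim that these arcs are the same as for $\xi_\Gamma$. We use template attaching, as in \cite[Section 5.3]{H1}. Pass to the covering in which the fibres meet each dividing curve of slope $u$ once. By (H1), it embeds as a collar in a structure which is invariant in the direction $u$ and is described by the system $A$ of arcs of the end. Let $A'$ be the system of arcs on our annulus, and choose an outermost arc of $A'$. Attach an invariant layer whose only boundary parallel arc closes it to a contractible circle. The result is overtwisted. By (H4) this forces the same arc to belong to $A$. If there are other arcs, cancel this one by attaching the layer in the adjacent position, and repeat. Hence $A=A'$.

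Any finite system of convex levels therefore has the dividing set that it has for some $\xi_\Gamma$ with $\Gamma$ transverse to the corresponding arcs. It cuts $N$ into solid tori with longitudinal dividing curves. The part of an end lying in such a piece is an invariant neighbourhood of an annulus and contains no fibre with twisting number $0$, so it only thickens the boundary of the piece. By (H3), (F) and Lemma \ref{puresolid}, the basic sets are contractible and are indexed by the chord diagrams in the discs. The same holds for the components of the space of multicurves transverse to the given arcs. Apply (G). The last assertion holds because the components of the space of multicurves with fixed nonempty boundary are contractible.
\end{proof}

\begin{cor}\label{closedcurves}
Let $S$ be a disc, an annulus or a punctured torus, let all of $\partial N$ have finite slope, and take a band of tori parallel to $\partial N$. Consider the tight structures in which all collars of $\partial N$ are minimally twisting, and some convex level has infinite slope and bounds pure slabs with $\partial N$. Their space is equivalent to the disjoint union, over the possible ends, of the spaces of nonempty closed multicurves $\Gamma$ for which $\xi_\Gamma$ is tight with minimally twisting collars.
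\end{cor}

\begin{proof}
By the previous proof the ends do not depend on the level chosen. Rescale the band so that it misses them. Cut along finitely many levels of infinite slope, and apply Proposition \ref{invariant} to the pieces. By (G) we obtain the multicurves which have nonempty transverse intersection with some level.

By rescaling again, let the band fill the complement of a point, or of a spine containing no smooth closed curve, or the whole annulus. By Sard's theorem the condition then excludes only unions of levels, which have infinite codimension.
\end{proof}

\begin{dfn}
A \emph{hinge} is a slab together with the existence of a convex level which splits it into two rotative pure slabs of opposite signs. The slope of this level is the slope of the hinge.
\end{dfn}

\begin{cor}\label{hinge}
\textup{(a)} Let $v$ be interior to the range of slopes of a pure slab, or of a pure solid torus. For a solid torus assume that $v$ does not precede $v_0$. Then the structures having a convex level of slope $v$ form a subspace equivalent to the whole component.

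\textup{(b)} In the space of hinges of slope $v$, those having a minimal level of slope $v$ form an equivalent subspace.
\end{cor}

\begin{proof}
Take fibres of slope $v$ and use Corollary \ref{closedcurves}.

(a) Suppose first that we have a slab, or that $v=v_0$. The component determines the ends, by template attaching for a slab and by the dividing set of a meridian disc for a solid torus. The multicurve is one circle parallel to the boundary. Such circles form a contractible space, and so does the component. If $v$ lies beyond $v_0$, cut along the levels of slope $v_0$, or along those of slope $v$. The cases already treated show that the structures with levels of both slopes form a subspace equivalent to either of the two larger ones.

(b) By (H4) and minimal twisting, $\Gamma$ is one contractible circle. Such circles in the annulus form a space equivalent to $S^1$. For any finite set of levels, the circles crossing each of them exactly twice form an equivalent subspace. Apply (G).
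\end{proof}

\section{Neighbourhoods of non convex tori}

\subsection{Simultaneous bypasses}
The use of plugs in the next proof follows an idea of Honda and Huang \cite{HH}.

\begin{lemma}\label{sandwich}
Let $T$ be a torus with isolated singularities in a tight contact manifold. Then $T$ has arbitrarily thin neighbourhoods with convex boundary which are obtained from one boundary component by attaching bypasses along pairwise disjoint arcs.
\end{lemma}

\begin{proof}
Near a nonsingular point there are coordinates with $T=\{z=0\}$ and $\xi=\ker(dy-z\,dx)$. A \emph{box} is a rectangle $[0,\ell]\times[-\delta,\delta]$ in such coordinates. The divergence does not vanish at the singular points. Hence each of them has a neighbourhood which contains no whole nonsingular leaf, and in which every half-leaf converges to it.

Block the leaves in the complement of these neighbourhoods by finitely many disjoint transverse segments, and replace each segment by two staggered rows of short ones. We get disjoint boxes, with $\delta/\ell$ as small as we wish, with the following property. Every nonsingular leaf, and every half-leaf not converging to a singular point, crosses the central part $|y|<2\delta/3$ of a box. We choose the boxes generically.

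Define an auxiliary foliation by changing the interior of each box. The leaves entering the central part end at a sink, and those leaving it start at a source. Two positive saddles lie on the lines $y=\pm2\delta/3$, and the other leaves cross as before. Now all leaves join singular points, and none runs from a negative point to a positive one. So this foliation has a dividing set \cite[Proposition 2.5]{G2}. The sides $y=\pm\delta$ of the boxes lie on distinct leaves running from positive to negative singular points. Sliding the dividing set along the flow, we make it cross all these sides.

On the complement $T'$ of the boxes the foliation is the original one. We have found there the Hamiltonian $H$ of a transverse contact vector field, positive at the incoming corners of each box and negative at the outgoing corners. In the coordinates of a box, transversality says that $H$ strictly decreases along the leaves. We may therefore lower its values $H_{\rm in}$ on the incoming side and raise its values $H_{\rm out}$ on the outgoing side. We arrange that they have simple zeros, with signs $+,-,+$ for $H_{\rm in}$ and $-,+,-$ for $H_{\rm out}$.

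Replace a box by a graph $z=h(x,y)$ with $0\leq h=O(\delta/\ell)$. Its holonomy $\chi$ can be any compactly supported diffeomorphism with $\chi(y)\geq y$. The function $H$ extends over the graph, with the transversality condition, if
\[
\chi'(y)\,H_{\rm in}(y)>H_{\rm out}(\chi(y)).
\]
This holds when $\chi$ climbs steeply to a value near $\delta$ over the first interval where $H_{\rm in}>0$, and then stays almost constant until it rejoins the identity. There is a symmetric choice with $h\leq0$.

We obtain two convex tori, on opposite sides of $T$ and equal along $T'$. Enlarge the region between them by thin invariant collars. The result is invariant over $T'$. After Legendrian realisation of the boundaries of the boxes, it has a tight ball over each box, whose top and bottom carry two different systems of three parallel arcs. By uniqueness of the tight structure on the ball, this is a bypass attachment.
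\end{proof}

\begin{lemma}\label{cube}
A slab obtained by attaching bypasses along pairwise disjoint arcs is either pure, or a mixed continued fraction block with minimal boundary.
\end{lemma}

\begin{proof}
The bypasses can be attached in any order. As long as one of them preserves the slope, attach it first. If none is left the slab is nonrotative, hence pure. Otherwise we reach a minimal torus, of slope $u$ and with dividing curves $\gamma_\pm$, on which every remaining arc crosses both complementary annuli. Each arc alone gives a basic slice, whose sign is that of the curve $\gamma_\pm$ through its middle point. Let $u'$ be the final slope.

\smallskip
\textbf{Case 1.} All $m$ arcs have the same sign, say with endpoints on $\gamma_-$. Let $c$ follow $\gamma_-$, passing around the far side of each endpoint. It misses the arcs, so after Legendrian realisation it lies on both the bottom and the top torus. It has twisting number $-m$.

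We measure rotation numbers against the Legendrian rulings. On the bottom, $c$ cobounds with a Legendrian divide an annulus containing $m$ bigons of one sign, so its rotation number is $\pm m$. On the top, $c$ is a stabilisation of a curve with rotation number $0$ and twisting number at most $-|u\cdot u'|$. Its rotation number there is at most $m-|u\cdot u'|$ in absolute value. The relative Euler class on $c\times I$ thus has absolute value at least $|u\cdot u'|$.

This value is also $\sum\pm(|u\cdot u_{i+1}|-|u\cdot u_i|)$, where the $u_i$ are the slopes of the shortest decomposition and the signs are those of the slices. All the brackets are positive and their sum is $|u\cdot u'|$. So the signs agree, and the slab is pure.

\smallskip
\textbf{Case 2.} Both signs occur. Let $\kappa$ be a positive arc and $\kappa'$ a negative one. Close each of them by the segment of dividing curve which misses the middle point of the other. This gives two disjoint curves of the same class $w$, with $|u\cdot w|=1$. Orient $w$ so that $u$, $u+w$, $w$ occur in this order in the direction of rotation. By \cite[Lemma 3.15]{H1}, the bypass along $\kappa$ changes the slope to $u+w$ or to $w$.

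In the second case it creates a closed dividing curve of slope $w$ near the closure of $\kappa$, and this curve survives the bypass along $\kappa'$. The two bypasses then form a basic slice, up to nonrotative layers, which contains slices of both signs. This is impossible. Hence both arcs give the slope $u+w$.

It follows that $w$ does not depend on the pair, and neither do the closing segments. So no closing segment contains the middle point of an arc of the opposite sign. Choose $\kappa$ and $\kappa'$ adjacent in one of the two annuli bounded by $\gamma_\pm$. They are then adjacent in the other one too. Indeed an arc with one half between their closures crosses neither closure at its middle point, so it has both halves between them.

The curve of class $w$ running between the two closures therefore misses all the arcs, and it meets the dividing set twice. The range of the slab cannot contain $w$, since we would again find a basic slice with both signs. Hence the top torus is minimal and $u'=u+jw$ for some $j$. The same argument, started from the top, shows that the original bottom torus is minimal.
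\end{proof}

\subsection{Concentric tori}
In a solid torus we use the band of concentric tori.

\begin{lemma}\label{core}
In a tight solid torus, all sufficiently thin solid tori with convex boundary around the core are pure.
\end{lemma}

\begin{proof}
By (H1) and (H2), one which is not pure contains, up to isotopy, a hinge whose slope is some $v_i$ with $i\geq1$. This hinge is invariant in the direction $v_i$ away from its ends, and is described by a contractible circle. The slope $v_i$ meets the meridian $d_i\geq2$ times. In the $d_i$--fold covering there are $d_i$ circles, so the lift is overtwisted by (H4). Thus one finite covering makes all these solid tori overtwisted.

On the other hand the lifted core, like every knot, has a tight neighbourhood. Indeed, a contact isotopy makes a knot disjoint from the core graph of one handlebody of a contact Heegaard splitting, and the complement of that graph is tight.
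\end{proof}

Consider a regular structure on $V$. By Lemmas \ref{sandwich} and \ref{cube}, a level either has a pure neighbourhood, or has arbitrarily thin neighbourhoods which are mixed blocks with minimal boundary. The signs in a mixed block can be shuffled. So by (H2) all its slopes are vertices of any slab containing it. In the complement of a highly stabilised Legendrian core, $v_0$ is a border between two blocks. A mixed block therefore lies either before $v_0$, or inside one of the blocks of $\eta$.

In the latter case we call the level \emph{mixed}. Its \emph{length} is the number of slices in its sufficiently thin neighbourhoods of this kind. When $V$ lies in a larger manifold, we only consider levels inside a convex level of slope $v_n$.

\begin{cor}\label{slope}
Let $v$ be a slope interior to the range of a slab or of a solid torus, not preceding $v_0$ in the second case. Let $\mathcal U$ be a union of basic sets in which $v$ is never interior to the block of a mixed level. Then the structures with a convex level of slope $v$ form a subspace equivalent to $\mathcal U$.
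\end{cor}

\begin{proof}
Every regular member lies in a basic set in which $v$ is the slope of a given level, or is interior to a pure piece. This property passes to intersections. Apply Corollary \ref{hinge}(a), (F) and (G).
\end{proof}

\begin{prop}\label{shield}
A compact family of regular structures can be deformed until every mixed level lies in a block bounded by two minimal levels. The deformation can be taken trivial near any compact set $S$ of pairs $(k,\rho)$ such that the level $\rho$ is convex for $\xi_k$.
\end{prop}

\begin{proof}
By Lemma \ref{core}, the pairs $(k,\rho)$ with $\rho$ mixed form a compact set, on which the length is upper semicontinuous. We argue by descending induction on the length $m$. Suppose that the longer mixed levels are already enclosed. A compact set of minimal levels then encloses all the mixed levels in an open neighbourhood $A$ of them. We add this set to $S$.

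The mixed levels outside $A$ with length $m$ and a given initial slope form the graph of a continuous function $\rho(k)$ over a closed set $K'$. On each side of $\rho(k)$, and arbitrarily close to it, there are minimal convex tori disjoint from it. Let $d$ be the dimension of the family. By compactness we can choose $\delta_0>\dots>\delta_{d+1}>0$ in turn so that each band
\[
\delta_{i+1}<\pm(\rho-\rho(k))<\delta_i
\]
contains such a torus for every $k\in K'$. For $\delta_0$ small these bands miss $S$ and lie in nonrotative slabs, and this remains true near $K'$. Apply Lemma \ref{colour} on each side. No mixed level is created or changed, so the induction can continue.
\end{proof}

\section{Tight contact structures on the solid torus}\label{solid}

In this section $\hC$ is the component of $\eta$ in $\hC(V)$, and
\[
\hX=\bigl(R(\eta)\cap\{a_Pb_Q\neq0\}\bigr)/\C^*\cong\C^*\times X(\eta),
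\]
with $\C^*$ acting by the same formula as $S^1$. We construct an equivalence $\hX\to\hC$ under which $\arg(a_Pb_Q)$ is the phase of $\partial V$. Theorem \ref{torus} follows by taking fibres.

\subsection{Minimal levels}
The \emph{position} of a convex level of slope $v_i$ is the pair $z\in\Z^2$ counting the positive and the negative slices inside it. It lies in one of the rectangles $[P_{j-1},P_j]\times[Q_{j-1},Q_j]$. A chain of positions $I=\{z_1<\dots<z_l=(P,Q)\}$ is \emph{admissible} if $z_1$ lies on a coordinate axis, and any two consecutive terms either differ in only one coordinate or lie in the same rectangle. Let $\hC_I$ be the set of structures having a minimal level in each position of $I$.

\begin{prop}\label{reduction}
The union of the sets $\hC_I$ over admissible chains is equivalent to $\hC$.
\end{prop}

\begin{proof}
Let $\mathcal D_I$ be the set of structures having, in each position of $I$, either a minimal level or a hinge bounded by levels. By Proposition \ref{shield} and Lemma \ref{core}, any compact family can be deformed until each member is cut by convex levels into a pure solid torus, pure slabs, and mixed blocks with minimal boundary. The changes of sign between pure pieces are hinges, and they occur at vertices by (H2). So each member lies in some admissible $\mathcal D_I$. If this was already so over a closed set of parameters, we put the levels witnessing it into $S$. Hence $\bigcup\mathcal D_I$ is equivalent to $\hC$.

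By (G), it remains to show that $\hC_I\to\mathcal D_I$ is an equivalence. We treat one position $z$ at a time, and need only consider structures with a hinge at $z$. Cover them by fixing finitely many convex levels, with slopes different from that of $z$, and asking the piece around $z$ to be a hinge in position $z$. These data can witness the conditions at the other positions: if another hinge ends at $z$, any level in position $z$ can serve as its boundary. The sets so obtained are stable under intersection, and on each of them the claim is Corollary \ref{hinge}(b).
\end{proof}

\subsection{Construction of the contact structures}
Let $C$ be a chain of projective lines $C_1,\dots,C_k$, with $\infty\in C_j$ glued to $0\in C_{j+1}$. A point $x\in\hX$ has disjoint zero sets $Z_+,Z_-\subset C$, given by the $f_j$ and by the $g_j$. They may contain whole lines.

Let $\rho$ be the radial coordinate of $V$. Let $\phi_i\colon T^2\to S^1$ be the primitive character whose kernel has slope $v_i$, with signs chosen so that $d\rho\wedge d\phi_{i+1}\wedge d\phi_i>0$. In the $j$--th block the difference $\vartheta_j=\phi_{i+1}-\phi_i$ is constant. Define $\pi\colon V\to C$ by collapsing a core solid torus to $o=0\in C_1$, a thickened torus to each node, and a collar to $\infty\in C_k$. Over the rest of $C_j$, put $\arg\zeta=\vartheta_j$ and let $|\zeta|$ be an increasing function of $\rho$, flat at both extremes. Set
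\[
\alpha_x=\cos\phi\,d\rho-\sin\phi\,\lambda,\qquad
\phi=\phi_{P_{j-1}+Q_{j-1}}+\arg(f_jg_j)\quad\text{over }C_j .
\]
Here $\lambda=d\vartheta_j$ over $C_j$, and $\lambda$ passes linearly and slowly from $d\vartheta_j$ to $d\vartheta_{j+1}$ over the nodes. The formulas for $\phi$ agree at the nodes. Up to a term as small as the speed of the interpolation, $\alpha_x\wedge d\alpha_x=d\rho\wedge\lambda\wedge d\phi$. So $\alpha_x$ is a contact form over $C\setminus(Z_+\cup Z_-\cup\{o\})$.

Over a small circle around a simple zero we get a minimal convex torus of slope $-2$, which has two tight fillings. They turn a surrounding annulus $\{c\leq|\zeta|\leq c'\}$ without other zeros into the two basic slices. We use the filling which gives the sign of the zero, and we fill the core in the standard way. If all zeros are simple and avoid the nodes and $o$, the result is a stack of basic slices isotopic to $\eta$.

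A \emph{region} is a pair $D=(D_+,D_-)$ of disjoint subsets of $C$ missing $\infty\in C_k$. Each is a finite disjoint union of smooth closed discs, and of closed connected sets bounded by circles $|\zeta|={\rm const}$ and containing a node or $o$. Let $\hX_D$ be the open set where $Z_\pm\subset\operatorname{int}D_\pm$. For $x\in\hX_D$ as in the previous paragraph, the structure is pure over every component of $D$.

These points $x$ form the complement of a complex hypersurface. They therefore single out, for every $x\in\hX_D$, a component of the space of extensions of $\ker\alpha_x$ over $D\cup\{o\}$. This component is contractible by Lemma \ref{puresolid} and Proposition \ref{invariant}. By (F), the pairs formed by $x$ and such an extension make up a space $Y_D$ equivalent to $\hX_D$, and $Y_D$ increases with $D$. The regions containing the zeros of a given $x$ form a cofiltered poset. So (G) gives
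\[
\hX\xleftarrow{\ \simeq\ }\operatorname*{hocolim}_D\,Y_D\xrightarrow{\ \Phi\ }\hC .
\]

We regard $\Phi$ as defined on $\hX$. An open set defined by asking the zeros to avoid certain circles or rays is represented by the regions which avoid them, and this respects unions and intersections. On such a set $\Phi$ makes the corresponding tori and annuli convex.

\subsection{Proof of Theorem \ref{torus}}
Counting the zeros inside it gives a position to each circle $|\zeta|={\rm const}$ which misses $Z_\pm$. Let $\hX_I$ be the set of points having such a circle in each position of $I$. Circles close to the nodes, to the two ends of $C$, and to the components of $Z_\pm$ containing them show that the admissible $\hX_I$ cover $\hX$. Moreover $\Phi(\hX_I)\subset\hC_I$.

Two minimal levels of the same slope bound a product, and such products, with free phase on one side, form a contractible space. We may therefore put the levels of $I$ in fixed places. By (F), $\hC_I$ is then the homotopy fibre product, over their phases, of the spaces of structures on the pieces. Factoring the polynomials according to the location of their roots decomposes $\hX_I$ in the same way.

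For a pure piece, both factors are equivalent to the circle or the torus of their boundary phases. For contact structures this is Lemma \ref{puresolid} and Proposition \ref{invariant}. For polynomials, move the roots radially so that the boundary circles go to $0$ and $\infty$. The only condition left is that the extreme coefficients do not vanish.

By Proposition \ref{reduction} and (G), it is enough to prove the next lemma. In it $\mathcal B$ is the space of structures, with free phases, on a block with $p$ positive and $q$ negative slices. Its polynomial model is the space of pairs of disjoint divisors of degrees $p$ and $q$ in an annulus, times $\C^*$.

\begin{lemma}
The map $\Phi$ is an equivalence for $\mathcal B$, and for the solid torus $V$ of slope $-(p+q+1)$ with the same slices.
\end{lemma}

\begin{proof}
We use induction on $p+q$, and may assume $p,q\geq1$. Fix a local coefficient system on $\hC$. For an open subset $U$ with a polynomial model, write $H_*(U)$ for the relative homology of $\Phi$ over $U$.

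The set $\hC_I$ for $I=\{(0,0),(p,q)\}$ is equivalent to $\mathcal B$. Every other admissible chain has only shorter steps, so $\Phi$ is an equivalence over it by induction. By Mayer--Vietoris,
\begin{equation}\label{first}
H_*(\mathcal B)\longrightarrow H_*(\hC)\quad\text{is an isomorphism.}
\end{equation}

Now cut the block along the vertical annuli over the rays $\arg\zeta={\rm const}$. No fibre has twisting number $0$, so each convex annulus has two dividing arcs running across it. The sectors are solid tori with integer slope and a single block, and their numbers of slices add up to $(p,q)$. By (F), a basic set fibres over a circle of phases, with fibre the product of the spaces of the sectors. The same holds for its model. Over a disc, $\alpha_x$ is a deformation of $\operatorname{Re}(fg\,e^{i\theta}d\zeta)$, where $\theta$ is the fibre coordinate. This is also the form used for a solid torus with integer slope. So on each sector $\Phi$ is the map considered in the lemma.

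Let $U'$ be the union of the basic sets in which at least two sectors contain slices. For an angular interval $J$ shorter than $\pi$, let $U_J$ be the set where some sector inside $J$ contains all the slices. Put $U=\bigcup U_J$. Then $U\cup U'$ contains all the regular structures. By induction, $\Phi$ is an equivalence over $U'$ and over $U\cap U'$, so $H_*(U)\cong H_*(\mathcal B)$.

We have $U_J\cap U_{J'}=U_{J\cap J'}$. Each map $U_J\to\hC$ is an equivalence, because the complement of the sector in $V$ is an invariant collar. The same holds in the model. Thus $U$ is, up to equivalence, a bundle over the circle with fibre $\hC$, and we have a Wang sequence
\[
H_i(\hC)\xrightarrow{\mu-1}H_i(\hC)\longrightarrow H_i(U)\longrightarrow H_{i-1}(\hC)\xrightarrow{\mu-1}H_{i-1}(\hC).
\]
By \eqref{first}, the second arrow is an isomorphism for every $i$. Hence $\mu-1$ is both zero and injective, and $H_*(\hC)=0$.

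Since the coefficients were arbitrary, $\Phi\colon\hX\to\hC$ is acyclic. So it is onto on $\pi_1$, with perfect kernel. But $\hX\simeq S^1\times\Rat_{\min(p,q)}$ has abelian fundamental group, so $\Phi$ is an equivalence. It is then an equivalence over every $U_J$, hence over $U$ and over $\mathcal B$.
\end{proof}

\section{Thickening the singular fibre}

The \emph{complexity} of a convex vertical torus is half the geometric intersection number of its dividing set with a fibre. It is $0$ exactly when the slope is infinite. Given a component $\cC$ and a band of vertical tori, let $\cC_m$ be the set of structures having a convex level of complexity at most $m$. We say that $\cC$ is \emph{$m$--reducible} if $\cC_m\to\cC$ is an equivalence.

\begin{lemma}\label{transfer}
\textup{(a)} If a boundary component has complexity at most $m$, then $\cC$ is $m$--reducible for every band.

\textup{(b)} Two disjoint bands give the same notion of $m$--reducibility.
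\end{lemma}

\begin{proof}
(a) An invariant collar of that boundary component contains Legendrian fibres with twisting number at least $-m$. Lengthen the band by a finger move until some of its levels contain such fibres. Make these levels convex by perturbations away from the fibres. They then have complexity at most $m$, and the claim follows by rescaling.

(b) Cut along levels of complexity at most $m$ in one band, and apply (a) to the piece containing the other. By (G), the two sets $\cC_m$ are both equivalent to their intersection.
\end{proof}

Let $N=\Sigma\times S^1$ have convex boundary ruled by fibres. Fix two bands of arcs which cut $\Sigma$ into a disc. A \emph{cut system} is a finite set of convex vertical annuli over these arcs, with at least one in each band. The double resolution in the next proof is in the spirit of Hatcher \cite{Ha}.

\begin{lemma}\label{local}
Let $\cC$ be a component of $\cC(N)$. Suppose that, for every structure in $\cC$ and every cut system, one of the complementary solid tori is $m$--reducible. Then $\cC$ is $m$--reducible for the band of tori parallel to $\partial N$.
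\end{lemma}

\begin{proof}
For a nonempty finite system $\sigma$ of disjoint simple closed curves in $\Sigma$, let $U_\sigma$ be the set of structures for which the tori over $\sigma$ are convex of complexity at most $m$. Fix a point $y$ outside the two bands. Let $\mathcal W$ be the homotopy colimit of the $U_\sigma$ over the systems which miss $y$ and at least one arc of each band.

We first show that $\mathcal W$ is equivalent, over $\cC$, to the set $\cC_m$ for a band of circles shrinking to $y$. Form the homotopy colimit of the sets $U_\sigma\cap U_{\sigma'}$, where $\sigma'$ consists of such circles enclosing no point of $\sigma$. Forgetting $\sigma'$ is an equivalence by Lemma \ref{transfer}(a). Forgetting $\sigma$ is an equivalence by (G): for a given structure and a given $\sigma'$, finitely many systems $\sigma$ are coned off by a circle slightly larger than those of $\sigma'$. The same argument, with curves approaching the boundary, applies to each solid torus of a cut system.

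Next form the homotopy colimit over the pairs $(\sigma,\tau)$, where $\tau$ is a cut system disjoint from $\sigma$. Forgetting $\tau$ is an equivalence onto $\mathcal W$, because each $\sigma$ leaves an interval of each band free. For fixed $\tau$, the homotopy fibre of the map forgetting $\sigma$ is the join of the corresponding homotopy fibres for the solid tori. One of these is contractible by hypothesis, and so is the join. Hence $\mathcal W\to\cC$ is an equivalence, and Lemma \ref{transfer}(b) concludes the proof.
\end{proof}

Suppose that $\partial N$ has complexity $m\geq1$ and slope $s$. Call a convex vertical annulus \emph{straight} if all its $2m$ dividing arcs run across it. A solid torus adjacent to an annulus which is not straight has boundary of complexity less than $m$. It is therefore $(m-1)$--reducible.

If all the annuli of a cut system are straight, then near them and near $\partial N$ the structure can be written $\ker(\cos\phi\,dx-\sin\phi\,dy)$ with $\phi=m\theta+\psi(x,y)$. Let $j_i$ be the winding number of $\psi$ around the $i$--th disc. The solid torus over this disc has slope $-(j_i+1)/m$, and, as in \cite[Lemma 4.1]{Gh},
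\begin{equation}\label{sum}
s=e_0+\frac{\sum j_i-1}{m}.
\end{equation}
Tightness excludes $j_i=-1$. If $j_i\leq-2$ the solid torus contains a fibre with twisting number $0$.

In what follows $\cT=\cT(\xi)$, and $\cT_m$ refers to the band of concentric tori around the singular fibre. The union of the $\cT_m$ is equivalent to $\cT$. By (F) and (G) we have the following criterion.
\begin{itemize}
\item[(R)] The inclusion $\cT_{m-1}\to\cT_m$ is an equivalence if, for every basic set whose levels have complexity exactly $m$, one of the pieces is $(m-1)$--reducible.
\end{itemize}

\section{The generic tight contact structures}

\subsection{Tight contact structures with $t<0$}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Consider a level of complexity $m$ whose exterior has a cut system of straight annuli. No fibre has twisting number $0$, so $s<0$ and all $j_i\geq0$. By \eqref{sum}, all $j_i$ vanish and $s=-\frac1m$. Then $\xi$ is a negative contact surgery on a tight $T^3$ with maximal twisting number $-m$. By \cite[Theorems 4.6 and 5.5]{Gh}, $m=|t|$.

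So for $m>|t|$ every cut system contains an annulus which is not straight. Lemma \ref{local} and (R) show that $\cT_{|t|}\to\cT$ is an equivalence.

For $m=|t|$ all annuli are straight, by maximality of $t$. Every level of this complexity is thus minimal of slope $\frac1t$, and we may fix it to be $\partial V$. The solid tori of any cut system are standard neighbourhoods of Legendrian fibres. By Lemma \ref{puresolid}, (F) and (G), the space of exteriors with free phase is equivalent to the space of maps $\psi\colon\Sigma\to S^1$. Each of its components maps to the circle of phases by an equivalence. Since $\cT$ is connected, it is equivalent to $\hC\simeq\hX$. Rescaling $a$ and $b$ retracts $\hX$ onto the part of $\overline X(\eta)$ over the equator.
\end{proof}

\subsection{Tight contact structures with $t=0$}
Let $\Gamma\subset T^2$ be the multicurve of $\xi$. Let $E_0$ be the space of multicurves on $\Sigma$, with two free endpoints, whose completion is isotopic to $\Gamma$. Let $E_\pm$ be the space of closed multicurves on $\Sigma$, isotopic to $\Gamma$ in $T^2$, for which an end at $\partial\Sigma$ has sign $\pm$. Pushing the arc off $\partial\Sigma$ to either side gives maps $E_0\to E_\pm$, and the endpoints give a phase $E_0\to S^1$. Let $X_\pm$ be the fibres of $\ev$ over the poles.

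\begin{prop}\label{zigzag}
If $\cT_0\to\cT$ is an equivalence, then $\cT$ is equivalent to the homotopy colimit of
\[
X_+\times E_+\leftarrow X_+\times E_0\rightarrow\hX\times_{S^1}E_0\leftarrow X_-\times E_0\rightarrow X_-\times E_- .
\]
The two inner maps replace the vanishing coefficient, $a_P$ or $b_Q$, by a small number such that $\arg(a_Pb_Q)$ is the given phase.
\end{prop}

\begin{proof}
The last slice of $V$ has slopes $-1$ and $\infty$. Let $\cO\subset\cT_0$ be the set of structures with a minimal level of infinite slope. Let $\cO_\pm\subset\cT_0$ be the set of those with a convex level of slope $-\frac32$ such that the slab from it to the infinite slope has sign $\pm$. The sets $\cO_+$ and $\cO_-$ are disjoint.

If $-\frac32$ is interior to the block of a mixed level, this block ends at slope $\infty$, and Proposition \ref{shield} deforms the structure into $\cO$. The other regular structures lie in a union of basic sets to which Corollary \ref{slope} applies, as it does to the intersection of this union with $\cO$. Hence $\cO_+\cup\cO\cup\cO_-$ is equivalent to $\cT$.

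Let $V_\pm\subset V$ be the solid torus with minimal boundary of slope $-2$ obtained when the last slice of $\eta$ has sign $\pm$. Write $\cC_\pm$ for its component in $\cC(V_\pm)$, empty if the last block has no such slice. By (F) and Proposition \ref{invariant}, the part of $\cO$ with the given $\eta$ and $\Gamma$ is equivalent to $\hC\times_{S^1}E_0$. Gluing $V_\pm$ to an exterior with an end gives equivalences from $\cC_\pm\times E_\pm$ and $\cC_\pm\times E_0$ to the corresponding parts of $\cO_\pm$ and $\cO_\pm\cap\cO$.

To check the last assertion, use Corollary \ref{slope} to give the members of $\cC_\pm$ a level of slope $-\frac32$, and cut both sides along such levels. Inside the last cut the map is the identity. Outside it, it is an equivalence by Proposition \ref{invariant} and Corollary \ref{closedcurves}. Components of $\cO$ and $\cO_\pm$ which meet have the same $\eta$ and $\Gamma$. Since $\cT$ is connected, no other parts occur. We obtain the stated diagram with $\cC_\pm$ and $\hC$ in place of $X_\pm$ and $\hX$.

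The blocks of $V_+$ are those of $V$, with one positive slice taken from the last block and made into a block of its own. Its polynomial model is therefore $R(\eta)\cap\{a_P=0,\ b_Q=1\}=X_+$.

Finally we compare the maps. For $x\in X_+$, consider $\Phi(x)$ completed by a positive slab with a given outer phase. Consider also $\Phi(x')$, where $x'$ is obtained by making $a_P$ small with that argument. Up to a small perturbation the two structures agree outside a region containing $\infty\in C_k$. They are pure of the same signs over this region, and have the same outer phase. The spaces of such extensions are contractible, so the two maps are homotopic over $S^1$. The negative case is symmetric.
\end{proof}

Put $B_\pm=\gamma^{-1}(0,\pm1)$ and $B_0=B\setminus(B_+\cup B_-)$. The map $\ev$ is a submersion, and away from the poles it is a trivial bundle with total space $\hX$. Cover $B\times_{S^2}\overline X(\eta)$ by its part over $B_0$ and by tubular neighbourhoods of $B_\pm\times X_\pm$. This shows that it is the homotopy colimit of the same diagram, with $B_0$ and $B_\pm$ in place of $E_0$ and $E_\pm$. So it remains to prove reducibility and to compare these spaces.

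\begin{proof}[Proof of Theorem \ref{main}(2)]
Take a band of vertical tori over an essential curve of $T^2$ which is not parallel to $\Gamma$. By \cite[Proposition 5.7 and Lemma 5.8]{Gh}, all convex tori in this isotopy class have infinite slope. So $\cT$ is $0$--reducible for this band, and Proposition \ref{zigzag} applies by Lemma \ref{transfer}(b).

The spaces $E_+$ and $E_-$ are contractible. The space $E_0$ has two components, distinguished by the side of the arc on which the positive region lies. Both are contractible, because the Dehn twist along $\partial\Sigma$ acts freely on the isotopy classes with fixed endpoints. This is the diagram given by a great circle through the poles.
\end{proof}

\section{Exceptional tight contact structures}

\begin{prop}\label{exceptional}
If $e_0\geq3$, then $\cT_0\to\cT$ is an equivalence.
\end{prop}

\begin{proof}
We start with an observation from the proof of \cite[Proposition 4.13]{Gh}. Suppose that $\infty$ is interior to the range of slopes of a solid torus around a fibre. Then no fibre in its complement has twisting number $0$. Otherwise we could thicken it to infinite slope again, and would cross the meridional slope.

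It follows that no solid torus around a regular fibre has minimal boundary of slope $1$. Indeed, the vertical annuli in its complement would be straight. By \eqref{sum}, with $m=1$ and $\sum j_i=-2$, they would cut off a neighbourhood of the singular fibre with slope $e_0-3\geq0$. This neighbourhood contains a fibre with twisting number $0$, a contradiction.

We now verify (R) for every $m\geq1$. Let $s$ be the slope of the outermost level of the basic set.

\smallskip
\textbf{Case 1.} We have $s<-r$. For a cut system of straight annuli in the exterior, \eqref{sum} gives $\sum j_i<0$. So one of the solid tori has positive slope, and this slope is greater than $1$ by the previous paragraph. For this solid torus $v_0=\infty$, which is never interior to a mixed block. Apply Corollary \ref{slope} to its whole component and to the subset with a level of complexity less than $m$. We find that the solid torus is $(m-1)$--reducible. Every other cut system has a reducible piece as well. By Lemma \ref{local} the exterior is $(m-1)$--reducible.

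\smallskip
\textbf{Case 2.} We have $s>-r$, so that $\infty$ is interior to the range of the solid torus bounded by this level. If the exterior has no cut system of straight annuli, Lemma \ref{local} applies at once. If it has one, then all $j_i\geq0$ by the first observation, and $s\geq e_0-\frac1m\geq2$. The shortest path of slopes from $s$ to the meridian then contains $\lceil s\rceil$, $\infty$, $-1$ as consecutive vertices. The slopes $\lceil s\rceil$ and $-1$ intersect at least three times, so $\infty$ is a border between blocks. By Corollary \ref{slope}, used as in Case 1, the piece whose range contains $\infty$ is $(m-1)$--reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Propositions \ref{exceptional} and \ref{zigzag} apply, and $\Gamma$ is a contractible circle. The space $E_0$ consists of the boundary parallel arcs with a given sign, and its phase map to $S^1$ is an equivalence.

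If the circle surrounds the puncture, the structure is pure across the infinite slope, so the end has sign $\epsilon$. Such circles form a contractible space $E_\epsilon$. The circles which bound a disc in $\Sigma$ form a space $E_{-\epsilon}\simeq\Sigma$, and $E_0\to E_{-\epsilon}$ corresponds to the inclusion of $\partial\Sigma$. This is the diagram given by the collapsing map $T^2\to S^2$.
\end{proof}

\begin{rem}
For $e_0=1,2$ the infinite slope can be interior to a mixed block. This is the shuffling between background and surgery data found in \cite[Section 6]{Gh}, and it makes the proof of Proposition \ref{exceptional} fail. For $e_0<0$ and $t=-1$, formula \eqref{sum} no longer excludes cut systems of straight annuli with large complexity. We do not determine the homotopy type of these finitely many components.
\end{rem}

\end{document}
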